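\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Frequency metrology of optical anisotropy below the mirror birefringence noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The most sensitive measurement of vacuum magnetic birefringence is limited by the birefringence noise of the cavity mirrors, which is amplified together with the signal. We show theoretically that a ring cavity whose mirrors exchange the two linear polarizations rejects this noise and keeps the whole signal. We determine all the normal-incidence mirror arrangements that reject it, and show that no reciprocal standing-wave cavity can do so without losing the signal. In the ring, seven of the nine components of the coating permittivity fluctuations cancel at first order, and the other two are multiplied by the tangent of the angle of incidence $\theta$. For an explicit coating and a stated noise model, the residual is less than $3.9\,\theta$ times the noise of a Fabry-Perot cavity, a reduction by a factor of 180 in a 5~m instrument. The calculated sensitivity is $5\times10^{-21}/\sqrt{\rm Hz}$ at 16~Hz, about 40 times better than that reached by PVLAS. No measurement is reported.
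\end{abstract}

\maketitle

\section{Introduction}

Resonant cavities have been the main tool of small birefringence measurements since the proposal of Iacopini and Zavattini \cite{Iacopini}. Hall, Ye and Ma suggested reading the birefringence as a splitting of the resonance frequencies \cite{Hall}. Bailly, Thon and Robilliard applied this idea to the two propagation directions of a ring cavity \cite{Bailly}. They obtained a noise equivalent anisotropy $\gamma_n\simeq10^{-16}/\sqrt{\rm Hz}$, and their apparatus later detected the magneto-electric non-reciprocity of nitrogen \cite{Pelle}. They expected further progress from a higher finesse and a higher power.

For linear birefringence, this route has since met an obstacle. The PVLAS experiment, which holds the best limit on vacuum magnetic birefringence, found that its noise $\gamma_D$ on the single-pass optical path difference $D$ did not decrease with the finesse. The noise was traced to the mirrors \cite{Intrinsic,PVLAS}. Spector, Kozlowski and Roberts \cite{Spector} summarize the existing Fabry-Perot data, to within about 50\%, by
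\begin{equation}
\gamma_D^{\rm FP}\simeq\frac{9\ {\rm mm}}{w}\sqrt{\frac{3\ {\rm mHz}}{f}}\times10^{-17}\ {\rm m}/\sqrt{\rm Hz},
\label{floor}
\end{equation}
where $w$ is the beam radius on the mirrors and $f$ is the detection frequency. They expect this floor to limit frequency metrology as well. Table~\ref{tab} gives some representative sensitivities.

\begin{table}[!htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Year & Group & Technique & $f$ & $\gamma_D$ (m/$\sqrt{\rm Hz}$) & $\gamma_n$ (1/$\sqrt{\rm Hz}$)\\
\hline\hline
2010 & Toulouse \cite{Bailly} & Ring, frequency & 217, 276 Hz & -- & $1\times10^{-16}$\\
\hline
2020 & PVLAS \cite{PVLAS} & Linear, ellipticity & 16 Hz & $\simeq4\times10^{-19}$ & $\simeq2\times10^{-19}$\\
\hline
2025 & DESY \cite{Spector} & Linear, frequency & 3 mHz & $4\times10^{-14}$ & --\\
\hline\hline
2026 & This work (calculated) & Ring, frequency & 16 Hz & $9\times10^{-21}$ & $5\times10^{-21}$\\
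\hline
\end{tabular}
\caption{Measured sensitivities and the projection of Section~\ref{sensitivity}. The first line is a test with a simulated directional anisotropy. The second and fourth lines use the same interaction length, 1.64~m.\label{tab}}
\end{table}

Present strategies leave the coupling to this noise unchanged. They rely on longer magnets and larger beams \cite{Spector}, on pulsed fields \cite{BMV}, or on rotating intracavity wave plates that move the signal to a quieter frequency \cite{Plates,Plates2}. In reference cavities, birefringence noise is removed by averaging the two polarizations \cite{Kedar}, but this would also remove the signal sought here.

Rejection of linear birefringence is well known when the signal is an optical \emph{rotation}. The zero-area Sagnac interferometer obtains it from reciprocity \cite{Xia}. Twisted-mode cavities \cite{Evtuhov,Poirson} and their reflective versions \cite{Rokn} have end reflectors that exchange two linear polarizations, as do handedness-preserving mirrors \cite{Voronin}. Bow-tie rotation polarimeters use counterpropagating modes \cite{Bougas} or crystalline mirrors with crossed axes \cite{Yoon}. We borrow from all these ideas.

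In this paper we show that the rejection can be obtained when the signal is itself a \emph{linear birefringence}, with the same symmetry as the noise. To our knowledge this is new. The key step is to separate the forward and return beams between polarization-exchanging mirrors by a small angle. The sample can then distinguish the two beams, whereas a thin coating hardly can.

\section{Optical set-up \label{setup}}

Let us first determine which cavities are suitable. Consider $N$ mirrors at nearly normal incidence, with $N$ even, and refer all Jones vectors to fixed transverse axes $x,y$. Arm $j$ leads to mirror $j$, and mirror $N$ is the input coupler. Apart from the common propagation phase, the round-trip matrix is
\begin{equation}
M=J_NS_N\cdots J_1S_1,\qquad S_j=\exp(i\varphi_j\sigma_3/2).
\label{M}
\end{equation}
Here $\sigma_{1,2,3}$ are the Pauli matrices, $k=2\pi/\lambda$, and $\varphi_j=k\int(n_x-n_y)\,dl$ is the small retardance of the sample in arm $j$. All fluctuations are taken to be slow compared with the cavity storage time. At normal incidence, reciprocity makes each mirror matrix $J_j$ symmetric. In this section the losses are independent of polarization, so that $J_j$ is unitary up to a factor.

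\medskip\noindent
\textbf{Result 1.} \emph{Let $O$ be any real differentiable function of $M$ whose first-order response to lossless perturbations of the empty cavity is not identically zero. If $O$ is insensitive at first order to every lossless reciprocal change of each mirror, then all the mirrors have the same retardance $\delta\in[0,\pi]$, and consecutive mirrors have crossed axes. With these axes at $\pm45^\circ$, the response to the sample is, up to the normalization of $O$,}
\begin{equation}
\Delta O=\sin(\delta/2)\sum_j(-1)^{j+1}\varphi_j .
\label{class}
\end{equation}
\emph{Conversely, every such cavity has an observable with these properties.}
\medskip

To prove this, insert $1+iY$ in arm $j$, with $Y$ small and Hermitian. The response can be written $\Delta O={\rm tr}(W_jY)$, with $W_j$ Hermitian. Moving the insertion across mirror $j$ gives $W_{j+1}=J_jW_jJ_j^\dagger$ for $j<N$.

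Normalize $J_j$ to unit determinant and write $J_j=Q^2$, with $Q$ symmetric and in $SU(2)$. The neighbouring symmetric unitary matrices are $Qe^{iX}Q$, with $X$ real and symmetric. Such a change amounts to inserting $Y=Q^\dagger XQ$ in arm $j$. It has no effect for any $X$ if and only if $QW_jQ^\dagger$ is purely imaginary, that is, equal to $w_j\sigma_2$ with $w_j$ real. Any symmetric $U$ of unit determinant obeys $U\sigma_2=\sigma_2U^{-1}$. The condition therefore reads
\[
W_j=w_j\sigma_2J_j,\qquad\mbox{and then}\qquad W_{j+1}=w_j\sigma_2J_j^{-1}.
\]
Imposing it on mirror $j+1$ as well gives $w_{j+1}J_{j+1}=w_jJ_j^{-1}$. The $w_j$ do not all vanish, hence $J_{j+1}=\pm J_j^{-1}$. We choose the signs, the axes and the scale of $O$ so that $J_j=\exp[(-1)^{j+1}i\delta\sigma_1/2]$ and $w_j=1$. Then
\[
W_j=\cos(\delta/2)\,\sigma_2+(-1)^{j+1}\sin(\delta/2)\,\sigma_3,
\]
which gives Eq.~(\ref{class}). Conversely, these mirrors make the empty-cavity $M$ a scalar. The round-trip phase difference between the two eigenvectors of $W_1$ then has exactly the weights $W_j$. This completes the proof.

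With ordinary mirrors, $\delta\simeq0$, and the only protected quantity is optical rotation. The full birefringence signal is protected only for $\delta=\pi$, that is, for $J_j\propto\sigma_1$.

A ring is also necessary. In a reciprocal standing-wave cavity, whatever folding mirrors or wave plates it contains, $M=J_LK^TJ_RK$, where $K$ is the one-way matrix between the end mirrors. Suppose that the sample changes $K_0$ into $K$. Exactly the same $M$ is obtained without the sample if $J_R$ is replaced by $(KK_0^{-1})^TJ_R(KK_0^{-1})$, which is again a reciprocal mirror matrix. No function of $M$ can tell these two changes apart.

We thus take a ring of four half-wave mirrors. It has two polarization modes in each direction. Mode $A$ is polarized along $x$ in the odd arms and along $y$ in the even arms, and mode $B$ is orthogonal to it. Where $A$ is reflected with the amplitude $J_{yx}$, $B$ is reflected with $J_{xy}$, and reciprocity makes these amplitudes equal.

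The sample may occupy one arm only. For magnetic birefringence, a single quadrupole magnet can act on all four. With $\zeta=x+iy$, let arm $j$ be the segment
\begin{equation}
\zeta_j(z)=i^{\,j-1}b\left[1+(-1)^{j+1}\,2iz/L\right],\qquad |z|\le L/2 .
\end{equation}
This is a re-entrant path of the Herriott type \cite{Herriott}. Its mirrors are at $\zeta=\pm b(1+i)$ for $z=L/2$ and at $\zeta=\pm b(1-i)$ for $z=-L/2$. The angle of incidence is $\theta\simeq\sqrt2\,b/L$. The geometric rotation of this non-planar ring is of order $\theta^2$. It can be compensated by turning one mirror, because a rotation times a half-wave matrix is again a half-wave matrix.

A centered quadrupole of gradient $B'$ and length $L_B$, turned by an angle $\alpha$, produces $B_x+iB_y=B'e^{2i\alpha}\zeta^*$. For a Cotton-Mouton constant $C$, we have $n_x-n_y=C\,{\rm Re}[(B_x+iB_y)^2]$. Integration along each arm gives $\varphi_j=(-1)^{j+1}kD$, with
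\begin{equation}
D=C(B'b)^2L_B\left(1-\frac{L_B^2}{3L^2}\right)\cos4\alpha .
\label{quad}
\end{equation}
The four contributions to Eq.~(\ref{class}) therefore add up, and a rotation of the magnet modulates them.

\section{Mirror noise rejection \label{rejection}}

We now allow for imperfect mirrors and for the finite angle of incidence. Let the superscript $\pm$ denote the propagation direction. Any matrix close to a multiple of $\sigma_1$, reciprocal or not and lossless or not, can be written
\begin{equation}
J_j^\pm=\rho_j^\pm
\begin{pmatrix}a_j^\pm&e^{-i\Gamma_j^\pm/2}\\ e^{i\Gamma_j^\pm/2}&a_j'^{\,\pm}\end{pmatrix}
\label{J}
\end{equation}
with complex parameters. The diagonal elements contain the errors in retardance and orientation. Let $M^\pm$ be the round-trip matrices starting from the coupler, written in the basis $(A,B)$. The measured quantities will be $\Psi^\pm=\arg(M^\pm_{AA}/M^\pm_{BB})$ and their mean $\Psi$.

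\medskip\noindent
\textbf{Result 2.} \emph{Suppose that $|a_j^\pm|,|a_j'^{\,\pm}|\le\eta\le0.04$ and that $\sum_j|{\rm Im}\,\Gamma_j^\pm|\le10^{-3}$. Then}
\begin{equation}
\Psi=\sum_{j=1}^4(-1)^{j+1}\left(\varphi_j+{\rm Re}\,\Gamma_j^{\rm odd}\right)+R,
\qquad \Gamma_j^{\rm odd}=\frac{\Gamma_j^+-\Gamma_j^-}{2},
\label{Psi}
\end{equation}
\emph{where $R$ is independent of the $\rho_j^\pm$ and $|R|\le12.1\,\eta^2$. If each diagonal element of mirror $j$ changes by at most $\Delta_j$ within the allowed range, then $R$ changes by at most $6.1\,\eta\sum_j\Delta_j$.}
\medskip

Indeed, $M_{AA}$ is a sum over polarization paths. Each path is fixed by the set of mirrors at which the polarization is not exchanged, and this set must have 0, 2 or 4 elements. Factoring out the first path, we get
\[
M^\pm_{AA}=e^{i\Phi^\pm/2}(1+p_A)\prod_j\rho^\pm_j,\qquad
M^\pm_{BB}=e^{-i\Phi^\pm/2}(1+p_B)\prod_j\rho^\pm_j,
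\]
with $\Phi^\pm=\sum_j(-1)^{j+1}(\varphi_j\pm\Gamma_j^\pm)$. The sign of $\Gamma$ depends on the direction because a reflection $x\to y$ becomes $y\to x$ when the path is reversed. This gives Eq.~(\ref{Psi}), where $R$ is the mean over both directions of $\arg[(1+p_A)/(1+p_B)]$.

Each $p$ consists of six quadratic monomials and one quartic monomial in the diagonal elements, with coefficients of modulus at most $m=e^{0.001}$. Each mirror appears in three of the quadratic ones. Hence $|p|\le m(6\eta^2+\eta^4)$ and $|dp|\le m(3\eta+\eta^3)\sum_j\Delta_j$. The two bounds follow from $|\arg(1+p)|\le\arcsin|p|$ and $|d\arg(1+p)|\le|dp|/(1-|p|)$.

Mirror displacements, scalar coating noise and the Sagnac phase affect only the common factors, so they drop out. Retardance noise is multiplied by the static error $\eta$, without any factor of finesse.

The static error can be trimmed in place. For lossless mirrors with $\Gamma_j=0$, unitarity gives $a_j'=-a_j^*$. Setting $c_j=a_j$ for odd $j$ and $c_j=a_j'$ for even $j$, the path expansion for the empty cavity becomes
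\[
\Psi^+=-2\sum_{j<l}{\rm Im}(c_jc_l^*)+O(\eta^4).
\]
Small modulations of the retardance and orientation of mirror $j$ thus measure $\sum_{l>j}c_l-\sum_{l<j}c_l$. If these four sums vanish, their successive differences give $c_{j+1}=-c_j$, and the first sum then gives $c_j=0$ for all $j$. The eight responses are therefore independent error signals for the eight adjustments.

It remains to calculate $\Gamma^{\rm odd}$. Consider a stratified mirror with normal $\hat{\bm z}$, whose unperturbed permittivity $\varepsilon(z)$ is symmetric and has $\varepsilon_{xz}=\varepsilon_{yz}=0$. We use units in which $\nabla\times\bm E=ik\bm H$ and $\nabla\times\bm H=-ik\varepsilon\bm E$. The two propagation directions have tangential wave vectors $\pm k\bm\beta$, with $|\bm\beta|=\sin\theta$. Jones vectors are referred to the mirror plane by a rotation of angle $\pm\theta$ about the unit vector $\bm s\parallel\hat{\bm z}\times\bm\beta$. Let $\bm E_m(z)$ and $\bm H_m(z)$ be the unperturbed fields produced by a unit incident wave with $+\bm\beta$ and polarization $m=1,2$ (along $x,y$).

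\medskip\noindent
\textbf{Result 3.} \emph{Any change of the coating that is invariant under a half turn about its normal leaves $\Gamma^{\rm odd}=0$ exactly, at any angle of incidence. For an arbitrary change $\delta\varepsilon(z)$, at first order,}
\begin{equation}
\Gamma^{\rm odd}=\frac{k\tan\theta}{J_{xy}}\int
\bm g\cdot\left[\bm E_1(\bm s\cdot\bm H_2)-\bm E_2(\bm s\cdot\bm H_1)\right]\frac{dz}{\varepsilon_{zz}},
\label{odd}
\end{equation}
\emph{where $\bm g$ is the tangential vector with components $g_i=(\delta\varepsilon_{iz}+\delta\varepsilon_{zi})/2$, $i=x,y$.}
\medskip

The half turn reverses $\bm\beta$ and both Jones vectors. Invariance thus implies $J(-\bm\beta)=J(\bm\beta)$, which proves the first statement. For the unperturbed mirror it also implies $\bm E_m(-\bm\beta)=P\bm E_m(\bm\beta)$, with $P={\rm diag}(1,1,-1)$.

Now let $(\bm E',\bm H')$ be the perturbed field for $(\bm\beta,n)$, and let $(\tilde{\bm E},\tilde{\bm H})$ be the unperturbed field for $(-\bm\beta,m)$. Maxwell's equations give the Lorentz identity
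\[
\frac{d}{dz}\left(\bm E'\times\tilde{\bm H}-\tilde{\bm E}\times\bm H'\right)_z=-ik\,\tilde{\bm E}\cdot\delta\varepsilon\,\bm E' .
\]
The bracket vanishes in the substrate, where both waves are outgoing. In front of the mirror it equals $2\cos\theta\,[J'_{mn}(\bm\beta)-J_{nm}(-\bm\beta)]$. For $\delta\varepsilon=0$, this shows that the unperturbed $J$ is symmetric. At first order it gives
\begin{equation}
\delta J_{mn}(\bm\beta)=\frac{ik}{2\cos\theta}\int(P\bm E_m)\cdot\delta\varepsilon\,\bm E_n\,dz .
\label{dJ}
\end{equation}
The part that is odd in $\bm\beta$ consists of the terms with exactly one normal field component. The odd part of $\delta J_{12}-\delta J_{21}$ is therefore
\[
\frac{ik}{\cos\theta}\int\bm g\cdot(\bm E_1E_{2z}-\bm E_2E_{1z})\,dz .
\]
The normal component of Amp\`ere's law reads $E_{mz}=-\sin\theta\,(\bm s\cdot\bm H_m)/\varepsilon_{zz}$. Since $\Gamma=i(\delta J_{12}-\delta J_{21})/J_{xy}$ at first order, Eq.~(\ref{odd}) follows.

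The exact cancellation covers layer thicknesses, in-plane birefringence and dichroism, and the Faraday effect of a field along the mirror normal. In particular, it covers the components $\delta\varepsilon_{xx}-\delta\varepsilon_{yy}$ and $\delta\varepsilon_{xy}$, which are the ones seen by a Fabry-Perot polarimeter. This conclusion does not depend on the physical origin of the noise. Only out-of-plane shear survives, and its effect tends to zero with $\theta$ at constant signal.

For a finite beam we average $\delta\varepsilon$ over the intensity profile, which is correct to first order in the angles. To see this, note that a non-uniform symmetric $\delta\varepsilon$ scatters $\bm\beta$ into $\bm\beta'$, and that Eq.~(\ref{dJ}) then involves $P\bm E_m(\bm\beta')$. Tangential fields are even in $\bm\beta$ and normal fields are odd. The antisymmetric part of $\delta J$ thus begins with the term found above, with $(\bm\beta+\bm\beta')/2$ in place of $\bm\beta$. For a mode of amplitude $u$ on the mirror surface, the resulting weight is ${\rm Im}(u^*\nabla u)/k$. It equals $\bm\beta|u|^2$ when the wavefront curvature matches the mirror, as it does in our symmetric ring.

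\section{Laser stabilization \label{stabilization}}

Four beams are locked to the four modes by the Pound-Drever-Hall method \cite{Drever,Black}. Each reflected beam is detected in its own polarization. For a lossless coupler of polarization-independent transmission $T$, summing over round trips gives the reflection matrix
\[
V'\,\frac{TG-1}{\sqrt{1-T}}\,V,\qquad G=(1-e^{i\psi}M)^{-1},\qquad \psi=\frac{2\pi\nu}{\Delta\nu_{\rm FSR}},
\]
where $\Delta\nu_{\rm FSR}$ is the free spectral range. The unitary matrices $V$ and $V'$ describe one pass through the coupler and are compensated by external wave plates. The servo-loops impose ${\rm Im}\,G_{AA}=0$ and ${\rm Im}\,G_{BB}=0$. Inverting the $2\times2$ matrix, we find
\begin{equation}
G_{AA}-G_{BB}=\frac{e^{i\psi}(M_{AA}-M_{BB})}{\det(1-e^{i\psi}M)} .
\end{equation}
When $M_{AA}=M_{BB}$, the two line shapes are thus identical, whatever the coupling between the modes.

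This coupling affects only the scale factor. Let $\mathcal F\gg1$ be the finesse, let $\ell=\pi/\mathcal F$, and consider a lossless coupling $|M_{AB}|=\xi\ell$ with $\xi<1$. Counting $\psi$ from the mean resonance, we have
\[
G_{AA}^{-1}\simeq\ell-i(\psi+\Psi^\pm/2)+\frac{\xi^2\ell^2}{\ell-i(\psi-\Psi^\pm/2)} .
\]
At first order in $\Psi^\pm$, mode $A$ locks at $\psi=-\frac12\Psi^\pm(1+\xi^2)/(1-\xi^2)$, and mode $B$ locks at the opposite value. The coupling can be read on the cross-polarized light. We assume that it is held at $\xi\simeq0$, where the scale factor is stationary.

To prevent interference between the beams, we lock $A^+$, $B^+$, $B^-$ and $A^-$ to the longitudinal orders $q$, $q+2$, $q+4$ and $q+6$ respectively. As in Refs.~\cite{Hall,Spector}, a balanced choice of orders removes the fluctuations of the cavity length:
\begin{equation}
\tfrac12\left(\nu_B^++\nu_B^--\nu_A^+-\nu_A^-\right)=\Delta\nu_{\rm FSR}\,\frac{\Psi}{2\pi}.
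\label{beat}
\end{equation}

Finally, suppose that the injected and analyzed polarization basis is in error by a small angle $\chi$. Then $M_{AA}-M_{BB}$ is replaced by
\[
(M_{AA}-M_{BB})\cos2\chi+(e^{i\mu}M_{AB}+e^{-i\mu}M_{BA})\sin2\chi
\]
for some phase $\mu$. At leading order, $M_{AB}$ and $M_{BA}$ each contain one diagonal element per mirror. Together with Result~2, this bounds the leakage of retardance and orientation noise, to leading order in $\eta$ and $\chi$, by
\begin{equation}
|\Delta\Psi|\le(6.1\,\eta+4\chi)\sum_j\Delta_j .
\label{leak}
\end{equation}

\section{Sensitivity estimates \label{sensitivity}}

A half-wave mirror contains more material than an ordinary one, so we must check that the factor $\theta$ is not offset by a larger noise. As a reference we take a lossless, totally reflecting quarter-wave stack at $\lambda=1064$~nm, with $n_H=2.05$, $n_L=1.45$ and the high-index layer on top. The half-wave mirror is the same stack covered with a uniaxial film of thickness $d$, and then with one quarter-wave layer of index $n_L$.

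For the film we use the indices of lithium niobate, $n_o=2.232$ and $n_e=2.156$ \cite{Zelmon}. Its optic axis is parallel to the surface and lies in the plane of incidence. This gives the required $\pm45^\circ$ orientations in the geometry of Section~\ref{setup}. A miscut within the plane of incidence is then harmless, since $J$ remains diagonal in the $s,p$ basis.

The electric field has a node on top of the stack. Propagating it through the two added layers gives the reflection phases $2\arctan[(n_L^2/n_i)\tan(kn_id)]$, for $i=o,e$, on the continuous branch. Each differs from $2kn_id$ by at most $2\arcsin[(n_i-n_L^2)/(n_i+n_L^2)]$. The retardance is therefore within $0.085$~rad of $2k(n_o-n_e)d$. By continuity it equals $\pi$ for some $d<3.4\,\lambda$.

We adopt the following noise model. The beam-averaged permittivity fluctuations are real, symmetric, and uncorrelated between different depths and different mirrors. In the amorphous stack they are statistically isotropic. The quantities $g_x$, $g_y$ and $(\delta\varepsilon_{xx}-\delta\varepsilon_{yy})/2$ are then uncorrelated, and they have the same spectral density $\mathcal S(z,f)\,\delta(z-z')$. The value of $\mathcal S$ is constant in each layer but may vary arbitrarily from layer to layer.

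Let $e(z)$ and $h(z)$ be the electric and magnetic amplitudes at normal incidence. For a total reflector, $e^2/J=|e|^2$. By Eq.~(\ref{dJ}), the retardance noise of the reference mirror has the power spectral density
\begin{equation}
\gamma_0^2=k^2\int\mathcal S\,|e|^4dz\equiv k^2\bar{\mathcal S}I_0,\qquad I_0=\int|e|^4dz .
\end{equation}
This defines the mean noise level $\bar{\mathcal S}$ of the stack. In the two added layers, we assume that the spectral density of any component of $\bm g$ is at most $\kappa\bar{\mathcal S}$. The value $\kappa=1$ treats the crystal as being as noisy as the amorphous coating.

\medskip\noindent
\textbf{Result 4.} \emph{In this model, and to leading order in $\theta$, the noise $\gamma_\Gamma$ of ${\rm Re}\,\Gamma^{\rm odd}$ obeys}
\begin{equation}
\gamma_\Gamma^2\le(0.9+28.4\,\kappa)\,\theta^2\gamma_0^2 .
\label{bound}
\end{equation}

The bracket in Eq.~(\ref{odd}) is invariant under a rotation of the polarization basis, so we evaluate it along the crystal axes. The integrand is $-(g_1s_1e_1h_2+g_2s_2e_2h_1)/\varepsilon_{zz}$, with $s_1^2+s_2^2=1$. It is therefore enough to bound $|e_ih_l|^2/\varepsilon_{zz}^2$, for $i\neq l$, in each region. We use the fact that $|e|^2+|h|^2/n^2$ is constant in a layer of index $n$. At the outer surface, the amplitudes $e_0,h_0$ obey $|e_0|^2+|h_0|^2=4$.

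In the reference stack, the peak electric amplitude is $2/n_H$ in the first pair of layers and is multiplied by $n_L/n_H$ for each further pair. The mean of $\sin^4$ over a layer is $3/8$, so that
\[
I_0=\frac{3\lambda}{2}\,\frac{n_H^{-1}+n_L^{-1}}{n_H^4-n_L^4}=0.1334\,\lambda .
\]

In the top layer of the half-wave mirror, $|e|\le2$ and $|h|\le2n_L$. The integral of $|e_ih_l|^2/\varepsilon_{zz}^2$ is thus at most $(16/n_L^2)(\lambda/4n_L)<1.313\,\lambda$.

In the crystal, the conserved quantity is $|h_0|^2/n_L^2+n_L^2|e_0|^2/n_i^2$. It does not exceed $4/n_L^2$, because $n_i>n_L^2$. Hence $|e|\le2/n_L$ and $|h|\le2n_o/n_L$. With $\varepsilon_{zz}=n_o^2$, the integral is at most $16d/(n_L^4n_o^2)<2.471\,\lambda$. The two added layers together give less than $28.4\,I_0$.

In the buried stack, the fields are those of the reference multiplied by a factor of modulus at most $n_o/n_L$. In each reference layer, $\int|eh|^2n^{-4}dz=(3n^2)^{-1}\int|e|^4dz$. The stack thus contributes at most $(n_o/n_L)^4/(3n_L^2)<0.9$ in units of $\theta^2\gamma_0^2$, however its noise is distributed among the layers. This proves Eq.~(\ref{bound}).

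A Fabry-Perot cavity has a round-trip signal $2kD$ and a noise $\sqrt2\,\gamma_0$. The ring has a signal $4kD$ and a noise $2\gamma_\Gamma$. For equal beam radii, their mirror noises are therefore in the ratio
\begin{equation}
\frac{\gamma_D^{\rm ring}}{\gamma_D^{\rm FP}}\le\theta\sqrt{0.45+14.2\,\kappa}\,,
\label{ratio}
\end{equation}
which is less than $3.9\,\theta$ for $\kappa\le1$. If only one arm contains the sample, the bound is four times larger. For $L=5$~m and $b=5$~mm, we have $\theta=1.4$~mrad, and the noise amplitude is reduced by a factor of more than 180. The factor would still exceed 18 if the added layers had 100 times the noise power of the stack.

Let us now evaluate the shot noise for ideal detection and an impedance-matched cavity of linewidth $\Delta\nu_c=\Delta\nu_{\rm FSR}/\mathcal F$. Let $P_c$ and $P_s$ be the carrier and sideband powers of one beam, and let $\Omega$ be its modulation frequency. For a small detuning $\delta\nu$, the reflected power is
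\[
4P_s\sin^2\Omega t-8\sqrt{P_cP_s}\,(\delta\nu/\Delta\nu_c)\sin\Omega t .
\]
After multiplication by $2\sin\Omega t$, its one-sided noise density is $2\hbar ck\times16P_s\langle\sin^4\Omega t\rangle=12\,\hbar ckP_s$. The frequency noise of each lock is thus $(\sqrt3/4)\Delta\nu_c\sqrt{\hbar ck/P_c}$. The four locks are independent, and Eq.~(\ref{beat}) gives
\begin{equation}
\gamma_D^{\rm sn}=\frac{\sqrt3}{16}\,\frac{\lambda}{\mathcal F}\sqrt{\frac{\hbar ck}{P_c}} .
\label{shot}
\end{equation}

As an example, take the 5~m ring with $w\simeq1.3$~mm, at $f=16$~Hz. Equation~(\ref{floor}) gives $\gamma_D^{\rm FP}\simeq1\times10^{-18}\ {\rm m}/\sqrt{\rm Hz}$. This exceeds the best PVLAS value, so it is a cautious calibration. With $\kappa=1$, the residual coating noise is at most $5.4\times10^{-21}\ {\rm m}/\sqrt{\rm Hz}$. For $\mathcal F=2\times10^4$ and $P_c=0.25$~W, the shot noise is $5.0\times10^{-21}\ {\rm m}/\sqrt{\rm Hz}$. For $\eta=\chi=10^{-5}$ and $\Delta_j=10^{-10}/\sqrt{\rm Hz}$, the leakage (\ref{leak}) is at most $1.7\times10^{-21}\ {\rm m}/\sqrt{\rm Hz}$. This value of $\Delta_j$ allows each mirror a retardance noise about 20 times that of the reference.

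We add the two mirror terms linearly, since they may be correlated, and the shot noise in quadrature. For $L_B=1.64$~m, the result is
\begin{equation}
\gamma_D\simeq9\times10^{-21}\ {\rm m}/\sqrt{\rm Hz},\qquad
\gamma_n=\gamma_D/L_B\simeq5\times10^{-21}/\sqrt{\rm Hz}.
\label{final}
\end{equation}

\section{Outlooks and conclusion}

We have shown that the birefringence noise of the mirrors need not set the floor of resonant birefringence measurements. A reciprocal standing-wave cavity cannot separate it from the signal. A ring of polarization-exchanging mirrors cancels it at first order, and leaves only a shear term proportional to the angle of incidence. Finesse and power then become useful again, as anticipated in Ref.~\cite{Bailly}. The directional anisotropy studied there remains available from the difference between the two propagation directions.

For the quantum vacuum, $C\simeq4\times10^{-24}\ {\rm T}^{-2}$. A quadrupole with $B'b=1.2$~T, rotating at 4~Hz, would give by Eq.~(\ref{quad}) a signal of amplitude $D\simeq9\times10^{-24}$~m at 16~Hz. With the noise (\ref{final}), a unit signal-to-noise ratio would take $(\gamma_D/D)^2\simeq10^6$~s. The same estimate for PVLAS, with its stronger field of 2.5~T, gives about $10^8$~s.

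These statements do not all have the same status. Results 1 to 3 follow from Jones calculus and Maxwell's equations, with no hypothesis on the noise statistics. Equation~(\ref{ratio}) also relies on our noise model. Normal-incidence data do not constrain the out-of-plane shear fluctuations, which we inferred from isotropy, and $\kappa$ has not been measured.

Equation~(\ref{final}) is a projection, and only an experiment can establish it. It requires curved half-wave mirrors with losses of about 40~ppm each. Their mean retardance must be trimmed to $2\times10^{-5}$~rad, which is five times tighter than the requirement on the wave plates of Ref.~\cite{Plates2}. The projection does not include residual amplitude modulation, which is believed to limit the prototype of Ref.~\cite{Spector}, nor stray light, residual gas or disturbances synchronous with the magnet. It also assumes a single transverse mode. A non-uniform retardance still needs two non-exchanging reflections to affect $\Psi$, but it cannot be trimmed away, and we have not bounded its contribution.

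The principle can be tested without a magnet. One would modulate the in-plane birefringence of one mirror, place a gas Kerr cell in one arm, and record the frequency combination (\ref{beat}). As the mirrors are trimmed, the response to the mirror should vanish linearly with $\eta$, while the response to the cell should keep its full value.

\end{document}
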